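\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}

\newtheorem{defn}{Definition}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]

\begin{document}

\title{The smallest bipartite graph that is not a faithful distance graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is a {\em faithful distance graph} in $\R^d$ if its vertices are
distinct points of $\R^d$ and its edges are precisely the pairs at distance
$1$. Let $g_2(d)$ be the least number of edges in a bipartite graph that has
no such realization. Alon and Kupavskii proved that
$\binom{d+2}{2}\le g_2(d)\le\binom{d+3}{2}-6$ for $d\ge4$, and conjectured
that the upper bound is the truth.

We give a short proof of their theorem, which replaces its case analysis by
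a single perturbation of two orthogonal spheres. The same argument confirms
the conjecture: $g_2(d)=\binom{d+3}{2}-6$ for all $d\ge3$.
\end{abstract}

\section{Introduction}

\subsection{Background}

All graphs in this paper are finite. We are concerned with the following
notion.

\begin{defn}
{\rm A graph $G=(V,E)$ is} realizable as a faithful distance graph in $\R^d$
{\rm if there are distinct points $p_u\in\R^d$, $u\in V$, such that
$|p_u-p_w|=1$ exactly when $uw\in E$.}
\end{defn}

If non-adjacent vertices are also allowed to be at distance $1$, one speaks
of a {\em distance graph}. Every bipartite graph is a distance graph in
$\R^4$, by the construction of Lenz (see \cite{Erd}), which puts the two
parts on two orthogonal circles. In contrast, Erd\H os and Simonovits
\cite{ES} and Maehara \cite{Mae} showed that no fixed dimension admits
faithful realizations of all bipartite graphs. Alon and Kupavskii \cite{AK}
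asked how small an obstruction can be.

\begin{prob}\label{pr1}
Find the least number $g_2(d)$ of edges in a bipartite graph that has no
faithful realization in $\R^d$.
\end{prob}

Their main result on this problem is the following.

\begin{thm}[N. Alon, A. Kupavskii, {\cite[Theorem 1.4]{AK}}]\label{thAK}
If $d\ge4$, then $\binom{d+2}{2}\le g_2(d)\le\binom{d+3}{2}-6$.
\end{thm}

They also conjectured \cite[Section 3]{AK} that the example behind the upper
bound is optimal.

\subsection{The main results}

We derive Theorem \ref{thAK} from one sufficient condition for
realizability.

\begin{thm}\label{themb}
Let $2\le k\le d-1$, and let $G$ be a bipartite graph with parts $A$ and
$B$. If all but at most $k$ vertices of $A$ have degree at most $d-k+1$,
then $G$ is realizable as a faithful distance graph in $\R^d$.
\end{thm}

Thus a graph with no faithful realization obeys one degree inequality for
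each $k$. Adding these inequalities solves Problem \ref{pr1}.

\begin{thm}\label{thmain}
For every $d\ge3$ we have $g_2(d)=\binom{d+3}{2}-6$.
\end{thm}

Since $\binom{d+3}{2}-6=\binom{d+2}{2}+(d-4)$, this contains Theorem
\ref{thAK}, and improves it for $d\ge5$.

\vspace{0.3cm}

\noindent
\textbf{Remark.}
Let us compare the argument with earlier work. The upper bound, both the
graph and the reasoning, is due to Alon and Kupavskii, and a similar graph
appears in \cite{ES}. We include its few lines of proof for completeness.

The long part of \cite{AK} is the lower bound. There the part $B$ is placed
on one sphere, whose dimension is raised step by step as the vertices of $A$
are processed. The proof then branches according to the number of vertices
adjacent to all of $B$, the presence of three vertices with equal
neighborhoods, and the occurrence of degrees $3$ and $4$ in $B$. We keep from
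\cite{AK} the idea of comparing the sorted degrees with the progression
$3,4,5,\ldots$, and the use of affine independence to exclude unwanted edges.
The algorithm and all the cases are avoided. Our starting configuration is a
variant of that of Lenz, and deforming a configuration whose edge constraints
are independent is a standard device in rigidity theory, see \cite{AR}.

For distance graphs that need not be faithful or bipartite, Frankl, Kupavskii
and Swanepoel \cite{FKS} proved that any graph with fewer than
$\binom{d+2}{2}$ edges is realizable in $\R^d$ when $d\ge4$. Their
realizations may have extra unit distances, so this does not give Theorem
\ref{thAK}. We know of no earlier proof of Theorem \ref{thAK} other than the
original one.

\section{Proofs}

Besides linear algebra we need only the implicit function theorem, in this
form: if finitely many smooth functions on $\R^N$ have linearly independent
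differentials at $p$, and these differentials all vanish on a vector $v$,
then there is a smooth curve $p(t)$ with $p(0)=p$ and $p'(0)=v$ along which
all the functions are constant.

\subsection{Proof of Theorem \ref{themb}}

The plan is to begin with a placement in which {\em all} distances between
$A$ and $B$ equal $1$, and then to move the vertices slightly so that only
the edges of $G$ keep their length.

Let $G=(V,E)$ and put $\ell=d-k+1$, so that $2\le\ell\le d-1$. After adding
isolated vertices if necessary, we can write
$A=\{a_1,\ldots,a_k\}\cup A'$, a disjoint union in which every vertex of $A'$
has degree at most $\ell$.

\medskip
\textbf{1. The initial placement.}
Decompose $\R^d$ as an orthogonal sum $\R^{k-1}\oplus\R^{\ell}$. Let
$S_1\subset\R^{k-1}$ and $S_2\subset\R^\ell$ be the spheres about the origin
of radii $1/3$ and $\sqrt8/3$. Put $a_1,\ldots,a_k$ at the vertices of a
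regular simplex inscribed in $S_1$, and put all of $A'$ at the same point as
$a_1$. Put $B$ in a cap of $S_2$ of diameter less than $1$, so that any
$\ell+1$ or fewer of its points are affinely independent. This can be done
one point at a time: as $\ell\ge2$, finitely many hyperplanes of $\R^\ell$
cannot cover a cap.

Call this placement $p=(p_u)_{u\in V}$. All distances between the parts equal
$1$, and all distances within a part are less than $1$. Moreover:
\begin{itemize}
\item[\textbf{(a)}] for $b\in B$, the vectors
$p_{a_1}-p_b,\ldots,p_{a_k}-p_b$ are linearly independent;
\item[\textbf{(b)}] for $a\in A'$, any $\ell+1$ or fewer of the vectors
$p_a-p_b$, $b\in B$, are linearly independent.
\end{itemize}
Indeed, in each case the vectors join affinely independent points of a
subspace ($\R^{k-1}$ or $\R^\ell$) to a point outside that subspace.

\medskip
\textbf{2. Prescribing the rates of change.}
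For $a\in A$ and $b\in B$, the differential at $p$ of the function
$x\mapsto\frac12|x_a-x_b|^2$ on $(\R^d)^V$ is
$$
D_{ab}(v)=\langle p_a-p_b,\ v_a-v_b\rangle .
$$
We claim that {\em if $F\subset A\times B$ consists of the edges of $G$ and
at most one further pair, then the numbers $D_{ab}(v)$, $ab\in F$, can be
given arbitrary values by a suitable choice of $v$.}

Set $v_{a_1}=\dots=v_{a_k}=0$. For each $b\in B$, the requirements for the
pairs $a_ib\in F$ form a linear system in $v_b$, which is solvable by (a).
Once all the $v_b$ are fixed, each $a\in A'$ lies in at most $\ell+1$ pairs
of $F$, and their requirements form a linear system in $v_a$, which is
solvable by (b). This proves the claim.

\medskip
\textbf{3. The motion.}
Let $T=\{v: D_{ab}(v)=0\text{ for all }ab\in E\}$. Each of the following
equations defines a proper subspace of $T$.
\begin{itemize}
\item $D_{ab}(v)=0$, where $a\in A$ and $b\in B$ are not adjacent. This
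follows from the claim with $F=E\cup\{ab\}$.
\item $v_a=v_u$, where $a\in A'$ and $u\in V\setminus\{a\}$. Indeed,
$\deg a\le\ell<d$, so we may take $v_a\ne0$ orthogonal to all the edges at
$a$, and all other components of $v$ equal to zero.
\end{itemize}
A real vector space is not a union of finitely many proper subspaces, so some
$v\in T$ satisfies none of these equations. By the claim with $F=E$, the
differentials $D_{ab}$, $ab\in E$, are linearly independent. Hence there is a
smooth curve $p(t)$ with $p(0)=p$ and $p'(0)=v$ along which every edge has
length $1$.

Take $t>0$ small. By the choice of $v$, the non-adjacent pairs in $A\times B$
are no longer at distance $1$, and the vertices that coincided in $p$ have
separated. By continuity, points that were distinct remain distinct, and
distances within a part remain less than $1$. So $p(t)$ is a faithful
realization of $G$. \hfill$\Box$

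\subsection{Proof of Theorem \ref{thmain}}

We start with the upper bound, following \cite{AK}. Let $H_d$ be the
bipartite graph with parts $\{a_1,\ldots,a_d\}$ and $\{b_1,\ldots,b_d\}$, in
which $a_i$ is adjacent to $b_j$ when $i+j\le d+3$. The degrees in each part
are $d,d,d,d-1,\ldots,3$, so the number of edges is
\begin{equation}\label{count}
2d+\sum_{i=3}^{d}(d+3-i)=\binom{d+3}{2}-6 .
\end{equation}
Suppose that $H_d$ has a faithful realization in $\R^d$, and identify the
vertices with their points. All the $b_j$ lie on the unit sphere about $a_1$,
so $b_1,b_2,b_3$ are not collinear. For $4\le j\le d$, the vertex $a_{d+4-j}$
is adjacent to $b_1,\ldots,b_{j-1}$ and not to $b_j$. Therefore the
hyperplane of points equidistant from $a_1$ and $a_{d+4-j}$ contains
$b_1,\ldots,b_{j-1}$ and misses $b_j$. It follows that $b_1,\ldots,b_d$ are
affinely independent, and the points equidistant from all of them form a
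line. This line meets the unit sphere about $b_1$ in the three points
$a_1,a_2,a_3$, which is impossible.

\medskip
For the lower bound, let $G$ be a bipartite graph with no faithful
realization in $\R^d$, and let $\delta_1\ge\delta_2\ge\dots$ be the degrees
in one of its parts. For each $k=2,\ldots,d-1$, Theorem \ref{themb} shows
that this part has at least $k+1$ vertices of degree at least $d-k+2$. In
other words,
$$
\delta_i\ge d+3-i\qquad(3\le i\le d).
$$
In particular $\delta_1\ge\delta_2\ge\delta_3\ge d$. Summing, we find that
the number of edges of $G$ is at least the quantity in \eqref{count}.
\hfill$\Box$

\vspace{0.3cm}

\noindent
\textbf{Remark.}
Apart from isolated vertices, $H_d$ is the only extremal graph. Indeed, if
$G$ is extremal, then the inequalities above, applied to both parts, show
that its nonzero degrees are those of $H_d$. Label the non-isolated vertices
in each part in order of decreasing degree. For $1\le s\le d$ we have
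$\sum_{i\le s}\deg a_i\le\sum_j\min(s,\deg b_j)$. Equality holds in $H_d$,
and hence in $G$, so every $b_j$ has exactly $\min(s,\deg b_j)$ neighbors
among $a_1,\ldots,a_s$. Taking $s=\deg b_j$ shows that $b_j$ has the same
neighbors as in $H_d$.

\section{Additional Problems}

Theorem \ref{thmain} does not settle the corresponding question of \cite{AK}
for arbitrary graphs, where $K_{d+2}$ is the natural candidate.

\begin{prob}
Let $d\ge4$. Does every graph with fewer than $\binom{d+2}{2}$ edges have a
faithful realization in $\R^d$?
\end{prob}

By Theorem \ref{thmain}, the smallest bipartite obstruction has exactly $d-4$
more edges than $K_{d+2}$. Alon and Kupavskii also ask for the least number
$g_k(d)$ of edges in a $k$-colorable obstruction. It would be interesting to
know whether a degree condition like that of Theorem \ref{themb} determines
$g_3(d)$.

\end{document}
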